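# A short proof that involution Stanley symmetric functions are Schur P-positive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamaker, Marberg and Pawlowski proved that the involution Stanley symmetric functions $\hat F_y$ are Schur $P$-positive. We prove this directly from the definitions, using an exchange relation in the nilCoxeter algebra, a partial fraction expansion, and a cancellation of terms. The same argument gives the tableau rule for the coefficients. We also give short proofs that the expansion is unitriangular and that I-Grassmannian involutions give single Schur $P$-functions.

## 1. Introduction

### Definitions

Write $[n]=\{1,\dots,n\}$ and $s_i=(i,i+1)\in S_n$. Let $\circ$ be the Demazure product on $S_n$. It is associative, and $w\circ s_i$ equals $ws_i$ if $w(i)<w(i+1)$ and equals $w$ otherwise.

For an involution $y$, put $y*i=s_i\circ y\circ s_i$, and extend this to words in the alphabet $[n-1]$, read from left to right. The set $\hat{\mathcal R}(y)$ of *involution words* of $y$ consists of the shortest words $\mathbf a$ with $1*\mathbf a=y$. The *involution Stanley symmetric function* is
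$$\hat F_y=\sum_{a_1\cdots a_l\in\hat{\mathcal R}(y)}\ \sum_{\substack{j_1\le\dots\le j_l\\ a_k<a_{k+1}\Rightarrow j_k<j_{k+1}}}x_{j_1}\cdots x_{j_l}.$$

For a finite set $X$ of variables and a sequence $\alpha=(\alpha_1,\dots,\alpha_r)$ of positive integers, put
$$P_\alpha(X)=\sum_{\substack{z_1,\dots,z_r\in X\\ \text{distinct}}}\ \prod_{p=1}^r\Bigg(z_p^{\alpha_p}\prod_{x\in X\setminus\{z_1,\dots,z_p\}}\frac{z_p+x}{z_p-x}\Bigg).$$
When $\alpha$ is a strict partition, this is the usual definition of the Schur $P$-function [Mac, III (2.2), with $t=-1$]. Two properties are immediate. First, $P_\alpha$ changes sign when two adjacent entries of $\alpha$ are exchanged. Second,
$$P_{(k,\alpha)}(X)=\sum_{x\in X}\omega_x\,x^k\,P_\alpha(X\setminus x),\qquad\text{where }\ \omega_x=\prod_{x'\in X\setminus x}\frac{x+x'}{x-x'}.\tag{1}$$

A *shifted tableau* $T$ of strict shape $\lambda=\operatorname{sh}(T)$ has positive integer entries $T_{pq}$ for $p\le q<p+\lambda_p$, placed in matrix coordinates. It is *increasing* if its rows and columns strictly increase. Its *reading word* $\rho(T)$ lists the rows from bottom to top, each from left to right.

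Finally, define
$$b_i(y)=\#\{j>i: y(j)\le \min(i,y(i))\},\qquad \mu_k(y)=\#\{i:b_i(y)\ge k\}.$$
Thus the partition $\mu(y)$ is the transpose of the sorted sequence $b(y)=(b_1(y),\dots,b_n(y))$.

### The theorem

**Theorem 1** (Hamaker–Marberg–Pawlowski [HMP]). *Let $y\in S_n$ be an involution.*

**(a)** *We have $\hat F_y=\sum_\lambda\beta_{y,\lambda}P_\lambda$, where $\beta_{y,\lambda}$ is the number of increasing shifted tableaux $T$ of shape $\lambda$ with $\rho(T)\in\hat{\mathcal R}(y)$. In particular, $\hat F_y$ is Schur $P$-positive.*

**(b)** *The partition $\mu(y)$ is strict, $\beta_{y,\mu(y)}=1$, and $\beta_{y,\lambda}=0$ unless $\lambda\le\mu(y)$ in dominance order.*

**(c)** *Suppose $y$ is I-Grassmannian, that is, $y=(\phi_1,m+1)\cdots(\phi_r,m+r)$ with $0<\phi_1<\dots<\phi_r\le m$. Then $\hat F_y=P_{(m+1-\phi_1,\dots,m+1-\phi_r)}$.*

Every strict partition occurs in (c). So (a) and (c) also give the other form of the main theorem of [HMP]: each $\hat F_y$ is a nonnegative integer combination of functions $\hat F_z$ with $z$ I-Grassmannian.

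### Previous proofs

I know of four approaches to the positivity statement.

1. **Transition.** The first proof [HMP, §§3–4] builds an analogue of the Lascoux–Schützenberger tree and shows that it is finite. It uses the transition formula for involution Schubert polynomials [HMP2] and Incitti's description of the Bruhat covers among involutions. The recent bumpless pipe dream formula [MMY] is also derived from this transition formula.
2. **Insertion.** The second proof [HMP, §5] gives the tableau rule. It uses the bijectivity of shifted Hecke insertion [PP], and the compatibility of that insertion with descents and weak $K$-Knuth equivalence [HKPWZZ]. See [Mar1] for refinements.
3. **Crystals.** Hiroshima [Hir] put a queer crystal structure on factorized involution words. Marberg [Mar2] proved that these crystals are normal, using insertion and Little bumps.
4. **Geometry.** Pawlowski [Paw, Cor. 5.13] showed that a power of $2$ times $\hat F_y$ represents a subvariety of a Lagrangian Grassmannian. Positivity then follows from Pragacz's description of the Schubert classes [Pra].

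### What is new

The new contribution is the proof. Section 2 proves (a) from the definitions above and quotes no theorem. It uses no Schubert polynomials, Bruhat order, insertion, crystals or geometry. It does not assume that Stanley symmetric functions are Schur positive, or even symmetric.

The key step is Lemma 5. It shows that the generating function of all involution words satisfies a recurrence of the same form as (1). This expands $\hat F_y$ at once as a sum of functions $P_\alpha$, and the unwanted terms cancel.

Sections 3 and 4 prove (b) and (c). They use two textbook facts, which are stated in Section 3. The further results of [HMP] on the transition tree, pattern avoidance and Pfaffians are not treated here.

Several ideas are borrowed. The nilCoxeter generating function and its commutativity are due to Fomin and Stanley [FS]. Our use of an exchange relation follows the pattern of the algebraic Bethe ansatz. Lemma 4 is a form of Pragacz's $Q$-cancellation property [Pra]. The cancellation in §2.3 adapts Fomin and Greene's noncommutative Gessel–Viennot argument [FG]; for shifted tableaux in commuting variables, compare Stembridge [Ste].

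## 2. Positivity and the tableau rule

The nilCoxeter algebra $\mathcal N$ has generators $u_1,\dots,u_{n-1}$ and relations
$$u_i^2=0,\qquad u_iu_j=u_ju_i\ \ (|i-j|>1),\qquad u_iu_{i+1}u_i=u_{i+1}u_iu_{i+1}.$$
Scalars are rational functions over $\mathbb Q$ in all the variables that appear. For a word $\mathbf a=a_1\cdots a_l$, write $u_{\mathbf a}=u_{a_1}\cdots u_{a_l}$. We identify a subset $R\subseteq[n-1]$ with its increasing word. Put $H_n(x)=1$ and
$$H_i(x)=(1+xu_i)(1+xu_{i+1})\cdots(1+xu_{n-1}),\qquad H_i(X)=\prod_{x\in X}H_i(x).$$
Lemma 3 will show that the order of the last product does not matter. Since $u_j^2=0$,
$$H_i(-x)^{-1}=(1+xu_{n-1})\cdots(1+xu_i).\tag{2}$$

Throughout this section, $v$ is a vector in a right $\mathcal N$-module such that
$$vu_iu_j=vu_ju_i\quad\text{for all }i,j.\tag{3}$$

**Theorem 2.** *For every such $v$,*
$$vH_1(X)=\sum_T P_{\operatorname{sh}(T)}(X)\;vu_{\rho(T)},$$
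*where $T$ runs over the increasing shifted tableaux with entries in $[n-1]$.*

### 2.1 Two identities

**Lemma 3.** *Let $H=H_i$ and $K=H_{i+1}$, where $i<n$. Then $H(x)H(z)=H(z)H(x)$, and*
$$(x-z)H(x)H(z)=xK(z)H(x)-zK(x)H(z).\tag{4}$$

*Proof.* By downward induction on $i$, we may assume that $K(x)$ and $K(z)$ commute. Put $a=u_i$ and $b=u_{i+1}$, with $u_n=0$. Then
$$a_x:=K(x)\,a\,K(x)^{-1}=(1+xb)\,a\,(1-xb)=a+x(ba-ab)-x^2bab.$$
Multiplying (4) on the right by $(K(x)K(z))^{-1}$ turns it into
$$(x-z)(1+xa)(1+za_x)=x(1+xa_z)-z(1+za_x).$$
Since $a^2=0$ and $aba=bab$, both sides equal $(x-z)\big(1+(x+z)a+xz(ba-ab)\big)$. This proves (4). Its right side is antisymmetric in $x$ and $z$, so $H(x)$ and $H(z)$ commute. ∎

**Lemma 4.** *We have $vH_i(z)H_i(-z)=v$.*

*Proof.* Let $a_1<\dots<a_k$. By (3) and the commutation relations,
$$vu_{a_1}u_{a_2}\cdots u_{a_k}=vu_{a_2}\cdots u_{a_k}u_{a_1}.$$
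By induction on $k$, this equals $vu_{a_k}\cdots u_{a_1}$. Hence $vH_i(z)=vH_i(-z)^{-1}$ by (2). ∎

**Theorem 2 implies Theorem 1(a).** Take the right module $\mathcal N\big/\sum_{i,j}(u_iu_j-u_ju_i)\mathcal N$, and let $v$ be the image of $1$.

The set $\hat{\mathcal R}(y)$ is closed under commutation and braid moves. By minimality, none of its words has two equal adjacent letters. It is also closed under exchanging the first two letters, because $s_j\circ s_i\circ s_j=s_i\circ s_j\circ s_i$ for all $i,j$. So there is a linear functional $\chi_y$ on the module such that $\chi_y(vu_{\mathbf a})$ is $1$ for $\mathbf a\in\hat{\mathcal R}(y)$ and $0$ otherwise.

By definition, $\hat F_y$ enumerates factorizations of involution words into decreasing words. By (2), it is therefore the value of $\chi_y$ on $v\prod_{x\in X}H_1(-x)^{-1}$. Lemmas 3 and 4 let us replace each factor in turn by $H_1(x)$. Thus
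$$\hat F_y(X)=\chi_y\big(vH_1(X)\big).\tag{5}$$
Applying $\chi_y$ to Theorem 2 gives Theorem 1(a).

### 2.2 The recurrence

**Lemma 5.** *Let $H=H_i$ and $K=H_{i+1}$, where $i<n$. Then*
$$vH(X)=vK(X)+\sum_{x\in X}\omega_x\;vK(X\setminus x)\,\big(H(x)-K(x)\big).$$

*Proof.* Write $C(t)=K(t)^{-1}H(t)=\sum_k c_kt^k$. This is a polynomial with $c_0=1$. Setting $x=t$ in (4) and multiplying on the left by $K(t)^{-1}$ gives
$$C(t)H(z)=K(z)\,\frac{tC(t)-zC(z)}{t-z},\qquad\text{that is,}\qquad c_kH(z)=K(z)\sum_{j\ge0}z^jc_{k+j}.$$
Start from $c_0=1$ and apply this once for each variable in $X$. We get
$$H(X)=K(X)\sum_k h_k(X)\,c_k,\tag{6}$$
where $h_k$ is the complete symmetric polynomial, and $h_k=0$ for $k<0$.

Now adjoin the two variables $z,-z$ to $X$ in (6), and apply both sides to $v$. By Lemma 4, the new variables change neither $vH(X)$ nor $vK(X)$. Hence
$$vH(X)=\sum_{j\ge0}z^{2j}\;vK(X)\sum_k h_{k-2j}(X)\,c_k.$$
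The left side does not involve $z$, so the coefficient of $z^{2j}$ vanishes for each $j\ge1$. The identity therefore stays true when each $z^{2j}$ is replaced by the elementary symmetric polynomial $e_{2j}(X)$.

After this replacement, the scalar multiplying $vK(X)c_k$ is the coefficient of $t^k$ in
$$\frac{\sum_j e_{2j}(X)t^{2j}}{\prod_{x\in X}(1-xt)}=\frac12+\frac12\prod_{x\in X}\frac{1+xt}{1-xt}=1+\sum_{x\in X}\omega_x\frac{xt}{1-xt}.$$
The last equality is a partial fraction expansion: both sides are bounded at infinity, have the same simple poles and residues, and equal $1$ at $t=0$. Therefore
$$vH(X)=vK(X)\Big(1+\sum_{x\in X}\omega_x\big(C(x)-1\big)\Big).$$
Since $K(x)(C(x)-1)=H(x)-K(x)$, this is the claim. ∎

Call a sequence $(R_1,\dots,R_r)$ of nonempty subsets of $[n-1]$, with $r\ge0$, an *array* if $\min R_1<\dots<\min R_r$. Observe that
$$H_i(x)-H_{i+1}(x)=\sum_{\min R=i}x^{|R|}u_R.$$
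So Lemma 5 and (1) give, by downward induction on $i$,
$$vH_i(X)=\sum_{\substack{\text{arrays with}\\ \text{all entries}\ \ge i}}P_{(|R_1|,\dots,|R_r|)}(X)\;vu_{R_r}\cdots u_{R_1}.\tag{7}$$
Indeed, the first term in Lemma 5 accounts for the arrays that avoid $i$, and the second for those with $\min R_1=i$. From now on we take $i=1$.

### 2.3 Cancellation

For an array, put $N_p(j)=|R_p\cap[j]|$. A *collision* is a pair $(j,p)$ with $N_p(j)=N_{p+1}(j)>0$.

**Lemma 6.** *The arrays that have a collision contribute $0$ in total to (7).*

*Proof.* Let $(j,p)$ be the lexicographically first collision of an array. The function $N_p-N_{p+1}$ equals $1$ at $\min R_p$ and changes by at most $1$ at each step. So it drops from $1$ to $0$ at $j$. In particular, $j\notin R_p$.

For $q\in\{p,p+1\}$, split $R_q$ into $L_q=R_q\cap[j]$ and $U_q=R_q\setminus[j]$. Then $L_p$ and $L_{p+1}$ have the same size $N>0$. The letters of $L_p$ are less than $j$ and those of $U_{p+1}$ are greater than $j$, so they commute:
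$$u_{R_{p+1}}u_{R_p}=u_{L_{p+1}}u_{L_p}\,u_{U_{p+1}}u_{U_p}.$$

Replacing $U_p$ and $U_{p+1}$ by arbitrary subsets of $\{j+1,\dots,n-1\}$ gives another array with the same first collision. These replacements partition the arrays with a collision into classes. Write $H_{j+1}(x)=\sum_k\eta_kx^k$. Then one class contributes
$$\sum_{k,l\ge0}P_{(\dots,N+k,N+l,\dots)}(X)\;v\cdots u_{L_{p+1}}u_{L_p}\,\eta_l\eta_k\cdots,$$
where the omitted parts do not depend on $k$ or $l$. By Lemma 3, $\eta_l\eta_k$ is symmetric in $k$ and $l$. The factor $P$ is antisymmetric. So the sum is $0$. ∎

An array has no collision exactly when $N_p(j)>N_{p+1}(j)$ for all $p<r$ and all $j\ge\min R_p$. Equivalently, for each $k\le|R_{p+1}|$, the set $R_p$ has a $(k+1)$st smallest element, and this is at most the $k$th smallest element of $R_{p+1}$. This says that $R_1,\dots,R_r$ are the rows of a shifted tableau with strictly increasing rows and weakly increasing columns. Call such a tableau *weak*. We have shown that
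$$vH_1(X)=\sum_{T\text{ weak}}P_{\operatorname{sh}(T)}(X)\;vu_{\rho(T)}.\tag{8}$$

**By (5), this already proves that $\hat F_y$ is Schur $P$-positive.**

### 2.4 Only increasing tableaux contribute

**Lemma 7.** *If a weak tableau $T$ is not increasing, then $vu_{\rho(T)}=0$.*

*Proof.* Take the largest $p$ for which rows $p$ and $p+1$ have equal entries in some column. Let $I=\{f,f+1,\dots,g\}$ be a maximal interval of integers, each of which occupies the same column in both rows. Write the rows as words $R_{p+1}=A\,I\,A'$ and $R_p=B\,I\,B'$, so that $|B|=|A|+1$.

Since columns weakly increase, the maximality of $I$ has two consequences:

- $g+1\notin A'$;
- if $f-1\in B$, then $A$ is empty, and hence $B=\{f-1\}$.

By the first, $u_{A'}$ commutes with $u_Bu_I$. Also $u_{f+1}\cdots u_g$ commutes with $u_B$, and the braid relations give $u_{k+1}u_I=u_Iu_k$ for $f\le k<g$. Hence
$$u_{R_{p+1}}u_{R_p}=u_A\,u_f\,u_B\,u_I\,(u_f\cdots u_{g-1})\,u_{A'}u_{B'}.$$
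This product begins with $u_Au_fu_Bu_f$, which is $0$ if $f-1\notin B$.

Otherwise it begins with $u_fu_{f-1}u_f$, and $T_{p+1,p+1}=f$. By the choice of $p$, all entries below row $p+1$ are then at least $f+2$. So $u_fu_{f-1}u_f$ commutes to the front of $u_{\rho(T)}$. Finally, (3) gives $vu_fu_{f-1}u_f=vu_{f-1}u_f^2=0$. ∎

Equation (8) and Lemma 7 prove Theorem 2, and hence Theorem 1(a).

## 3. The leading term

We use two standard facts.

- **(F1)** The maps $w\mapsto\min(w,ws_i)$ and $w\mapsto\min(w,s_iw)$ preserve the Bruhat order on $S_n$ [BB, Prop. 2.5.1].
- **(F2)** $P_\lambda$ is the monomial symmetric function $m_\lambda$ plus a linear combination of the $m_\nu$ with $\nu<\lambda$ [Mac, III (2.6) and I (6.5)].

We will find the dominant monomial of $\hat F_y$ by removing increasing factors greedily, in the spirit of Stanley's argument for permutations [Sta].

### Preliminaries

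The definition of $\circ$ gives
$$y*i=\begin{cases}y&\text{if }y(i)>y(i+1),\\ ys_i&\text{if }y\text{ fixes }i\text{ and }i+1,\\ s_iys_i&\text{otherwise.}\end{cases}$$
The number $\ell(y)$ of inversions rises by $0$, $1$ and $2$ in these three cases. Let $\kappa(y)$ be the number of 2-cycles of $y$, and put $\hat\ell=(\ell+\kappa)/2$. Each nontrivial step raises $\hat\ell$ by one. All steps of an involution word are nontrivial, so its length is $\hat\ell(y)$.

Following [HMP], call an inversion $(i,j)$ of $y$, with $i<j$, *visible* if $y(j)\le i$. Then $b_i(y)$ counts the visible inversions with first entry $i$. The involution $(i,j)\mapsto(y(j),y(i))$ on inversions has $\kappa(y)$ fixed points, and each orbit contains exactly one visible inversion. Therefore
$$\sum_i b_i(y)=|\mu(y)|=\hat\ell(y).\tag{9}$$
We also have
$$b_i(y)=0\iff y(i)=\min\{y(i),\dots,y(n)\}.\tag{10}$$
This is clear if $y(i)\le i$. If $y(i)>i$, then the index $j=y(i)$ shows that both sides are false.

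Let $\delta_i$ be the composite of the two maps in (F1). It fixes an involution $y$ if $y(i)<y(i+1)$. Otherwise it undoes a nontrivial step $*\,i$: it gives $ys_i$ if $y(i+1)=i$, and $s_iys_i$ if not. The map $\delta_i$ preserves Bruhat order, and $\delta_iy\le y$.

It follows that, for involutions $z$ and $z'$,
$$z\le z'\ \Longrightarrow\ \hat\ell(z)\le\hat\ell(z').\tag{11}$$
Indeed, some sequence of $\hat\ell(z')$ maps $\delta_i$ sends $z'$ to $1$. It must then send $z$ to $1$, and each map lowers $\hat\ell$ by at most one.

Put $\Delta=\delta_1\delta_2\cdots\delta_{n-1}$, where $\delta_{n-1}$ acts first. Put $G(y)=\{i:b_i(y)>0\}$, so that $|G(y)|=\mu_1(y)$.

**Lemma 8.**

1. *In computing $\Delta y$, the map $\delta_i$ acts nontrivially exactly when $i\in G(y)$. Moreover, $\mu(\Delta y)=(\mu_2(y),\mu_3(y),\dots)$.*
2. *If $y=z*R$ for an involution $z$ and a subset $R\subseteq[n-1]$, then $R\subseteq G(y)$.*

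*Proof.* (1) We first prove the following claim about any involution $y$ with $b_{i+1}(y)=0$:

> If $b_i=0$, then $\delta_i$ fixes $y$. If $b_i>0$, then $\delta_i$ replaces $(b_i,b_{i+1})=(b_i,0)$ by $(0,b_i-1)$ and leaves the rest of $b(y)$ unchanged.

The first case follows from (10). In the second case, (10) shows that $y(i+1)$ is the least of $y(i),\dots,y(n)$. In particular, $y(i+1)<y(i)$ and $y(i+1)\le i$.

If $y(i+1)=i$, then $y$ preserves $[i-1]$ and $\{i,i+1\}$. So $\delta_i$ simply removes the visible inversion $(i,i+1)$, as required.

If $y(i+1)<i$, then $\delta_iy=s_iys_i$. Let $(q,j)\ne(i,i+1)$ be a visible inversion of $y$, so that
$$q<j,\qquad y(j)\le q,\qquad y(j)<y(q).$$
Applying $s_i$ to both sides preserves each of these inequalities unless its sides are $i$ and $i+1$. For the first inequality we have excluded this. For the second it would contradict $b_{i+1}=0$. For the third it would give $q=y(i+1)<i=y(j)$, contradicting the second.

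So $(s_i(q),s_i(j))$ is a visible inversion of $\delta_iy$. By the count (9), every visible inversion of $\delta_iy$ arises in this way. This proves the claim.

Since $b_n=0$, we can apply the claim for $i=n-1,\dots,1$ in turn. The nontrivial steps are those with $i\in G(y)$, and
$$b(\Delta y)=\big(0,\ \max(b_1-1,0),\ \dots,\ \max(b_{n-1}-1,0)\big).$$
This proves part 1.

(2) Write $R=\{i_1<\dots<i_l\}$. Then $y=w\circ s_{i_1}\circ\dots\circ s_{i_l}$ for some permutation $w$. Just after a factor $s_i$ is applied, the entry in position $i$ exceeds the entry in position $i+1$. Later factors only permute entries in positions greater than $i$. So $b_i(y)>0$ by (10). ∎

### Proof of Theorem 1(b)

Write $\mu=\mu(y)$. By (5), the coefficient of $x_1^{\alpha_1}x_2^{\alpha_2}\cdots$ in $\hat F_y$ counts the sequences $R_1,R_2,\dots$ of subsets of $[n-1]$ with $|R_k|=\alpha_k$ and $\cdots R_2R_1\in\hat{\mathcal R}(y)$.

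Given such a sequence, put $y_k=1*(\cdots R_{k+2}R_{k+1})$, so that $y_0=y$. Then $y_k$ is obtained from $y_{k-1}$ by applying the maps $\delta_i$ with $i\in R_k$, in decreasing order of $i$. Every $\delta_i$ preserves order and satisfies $\delta_iz\le z$. Hence $\Delta y_{k-1}\le y_k$, and so $\Delta^ky\le y_k$. By (9), (11) and Lemma 8,
$$\alpha_1+\dots+\alpha_k=\hat\ell(y)-\hat\ell(y_k)\le\hat\ell(y)-\hat\ell(\Delta^ky)=\mu_1+\dots+\mu_k.$$

Suppose that $\alpha=\mu$. Lemma 8 forces $R_1=G(y)$ and $y_1=\Delta y$. Inductively, it forces $R_k=G(\Delta^{k-1}y)$ for all $k$. By part 1 of that lemma, these sets do form an involution word of $y$.

Thus $\hat F_y$ is $m_\mu$ plus a combination of the $m_\nu$ with $\nu<\mu$. If $\lambda$ is maximal among the strict partitions with $\beta_{y,\lambda}\ne0$, then $m_\lambda$ occurs in $\hat F_y$ by (F2), so $\lambda\le\mu$. Hence every $\lambda$ with $\beta_{y,\lambda}\neq0$ satisfies $\lambda\le\mu$. Comparing coefficients of $m_\mu$ now shows that $\mu$ is strict and that $\beta_{y,\mu}=1$. ∎

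## 4. I-Grassmannian involutions

We prove Theorem 1(c). Let $y=(\phi_1,m+1)\cdots(\phi_r,m+r)$. Then $b_i(y)=\#\{k:\phi_k\le i\}$ for $i\le m$, and $b_i(y)=0$ for $i>m$. Hence $\mu(y)=(m+1-\phi_1,\dots,m+1-\phi_r)$.

By (a) and (b), it suffices to show that at most one increasing shifted tableau $T$ has $\rho(T)\in\hat{\mathcal R}(y)$. We use induction on $r$. The case $r=0$ is trivial.

Let $r\ge1$, and let $f,f+1,\dots,g$ be the maximal initial run of consecutive integers in the first row $R_1$ of $T$. The lower rows have entries at least $f+2$. So their reading word is an involution word of an involution $y_1$ that fixes $1,\dots,f+1$.

Now apply the letters of $R_1$ to $y_1$. The letter $f$ creates the cycle $(f,f+1)$. The letters $f+1,\dots,g$ act by conjugation and turn this cycle into $(f,g+1)$. The remaining letters are at least $g+2$, so they leave it unchanged.

Thus $f$ is the least point moved by $y$, and $y(f)=g+1$. That is, $f=\phi_1$ and $g=m$. Lemma 8 gives $R_1\subseteq G(y)=\{\phi_1,\dots,m\}$, so $R_1=G(y)$.

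Undoing these letters gives
$$y_1=(\phi_2+1,m+2)\cdots(\phi_r+1,m+r).$$
This involution is I-Grassmannian with $r-1$ nontrivial cycles. By induction, the lower rows of $T$ are also determined. ∎
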